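\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{$C$-Integrability Conditions at All Orders\\ of the Multiple Scale Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiple scale test for the linearizability of a dispersive lattice equation is an infinite sequence of conditions $A_1,A_2,\dots$. Scimiterna and Levi computed the first three and conjectured that the whole sequence is sufficient. We solve these conditions at every order, together with those of the $S$-integrability test. Up to a local change of amplitude, an expansion satisfying $A_j$ is determined to that order by one function of two wave numbers, read from its cubic term. The only constraint on this function is a quadratic functional equation. We then prove the conjecture in the sense of formal series: if all the conditions hold at one wave number, and $A_1$ holds on an interval around it, the envelope equation is linearized by a substitution containing the potentials of quadratic conservation laws. The interval is needed: a modified Volterra lattice passes the test at all orders at the wave number $\pi/3$ and is not linearizable.
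\end{abstract}

\noindent\emph{Key words:} linearizable lattice equations; multiple scale expansion; asymptotic integrability; normal forms; modified Volterra lattice

\noindent\emph{Mathematics Subject Classification:} 34E13; 37K10; 37K55; 39A14

\section{Introduction}

In the terminology of Calogero \cite{ca}, a nonlinear evolution equation is $S$-integrable when a spectral transform solves it, and $C$-integrable when a change of variables makes it linear. Both properties leave a trace in the slow modulation of a small monochromatic wave. At the lowest order the amplitude obeys the nonlinear Schr\"odinger equation (NLSE)
\begin{equation}\label{nls}
i\partial_t u+\omega_2\,\partial_x^2u=\rho_2|u|^2u ,
\end{equation}
and $\rho_2$ has to be real in the first case and zero in the second \cite{ce}.

The higher orders of the expansion give an infinite sequence of further conditions $A_j$ \cite{DMS,DP,KM}, which apply to lattice equations as well \cite{HLPS}. For $C$-integrability, Scimiterna and Levi \cite{SL} computed $A_1$, $A_2$ and $A_3$, checked them on a differential-difference Burgers equation, and conjectured that the full sequence is sufficient for linearizability. The same three conditions were used in \cite{HLS1} to classify equations on a square lattice. For $S$-integrability the conditions are known up to $A_4$ \cite{HLS2} and in part for $A_5$ \cite{Sa}, and there is an analogous conjecture \cite{HLS2}. Each order has required its own calculation with undetermined coefficients. We know of no solution for general $j$ and of no proof of either conjecture.

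Our aim here is to treat all orders at once. Theorem~\ref{th1} gives the $A_j$ conditions for every $j$ and classifies their solutions. Theorem~\ref{th2} says exactly which of the expansions that pass the whole test are formally linearizable, and shows that those with $\rho_2\neq0$ are formal transforms of the NLSE hierarchy. It follows that the conjecture of \cite{SL} holds for formal series when $A_1$ is imposed on an interval of wave numbers, as is done in \cite{HLS1}. The conjecture is false for the test at a single wave number.

Several of the tools are borrowed. The use of symbols, and the divisibility argument by which one symmetry produces the others, come from \cite{SW,MN}; see \cite{MNW} for recent classifications by this method. The vanishing of resonant amplitudes as a necessary condition is due to Zakharov and Schulman \cite{ZS}, and was recently applied to envelope equations in \cite{SY}. Substitutions containing integrals of conserved densities linearize the Eckhaus equation \cite{ce,CD}, and appear at finite order in Kodama's normal form \cite{K,HK}. The idea that a symmetry multiplied by such an integral modifies two-body scattering while preserving integrability is familiar from long-range spin chains and generalized $T\bar T$ deformations \cite{BBL,SZ,DHY}. Our substitution is a formal relative of the field-dependent changes of coordinates used in that context \cite{CNT}. What we add is the functional equation, the absence of any further obstruction, and the resulting classification and sufficiency theorems.

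Section~\ref{s2} sets up the expansion and states the conditions of arbitrary order. Section~\ref{s3} deals with linearizability and with two lattice equations, and Section~\ref{s4} contains final comments. The proofs are collected in the Appendix.

\section{Multiple scale reduction and the integrability conditions}\label{s2}

We consider real equations on a lattice of unit spacing,
\begin{equation}\label{lat}
F\big(\{u_{n+n',m+m'}\}\big)=0\qquad\text{or}\qquad \partial_tu_n=F\big(\{u_{n+n'}\}\big),
\end{equation}
where $F$ is analytic in finitely many arguments and $F(0)=0$. We fix a wave number $\kappa$ and a real simple branch $\omega$ of the dispersion relation, and put $\omega_s=\omega^{(s)}(\kappa)/s!$. The test compares the second and third slow times, so we assume throughout that $\omega_2\omega_3\ne0$.

\subsection{Expansion of dispersive lattice equations}

\subsubsection{From the lattice to the envelope equation}

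The usual expansion \cite{SL} writes the first harmonic of $u_{n,m}$ as
\begin{equation}\label{psi}
\psi=e^{i(\kappa n-\omega_0m)}\sum_{\nu\ge1}\epsilon^\nu u(\nu),
\end{equation}
with amplitudes $u(\nu)$ depending on $n_1=\epsilon n$ and $m_s=\epsilon^sm$. We keep this sum together and write $\partial_x=\epsilon\partial_{n_1}$, $D=-i\partial_x$.

We work with formal series, with complex coefficients, in $\psi_\mu=\partial_x^\mu\psi$ and $\bar\psi_\mu$, $\mu\geq0$. The \emph{degree} of a monomial is its number of factors. Its \emph{gauge} is the number of unbarred factors minus the number of barred ones. Its \emph{weight} is the lowest power of $\epsilon$ that it carries, so that $\psi_\mu$ and $\bar\psi_\mu$ have weight $\mu+1$. There are finitely many monomials of each weight, and infinite sums are understood weight by weight.

A \emph{vector field} is a series $X$ of gauge 1. It defines a derivation $\partial_X$ commuting with $\partial_x$, with $\partial_X\psi=X$ and $\partial_X\bar\psi=\bar X$. The bracket is $[X,Y]=\partial_XY-\partial_YX$. The linear Schr\"odinger hierarchy consists of the vector fields
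\[
L_s=-iD^s\psi,\qquad s\ge0 .
\]
A \emph{local transformation} is a substitution $\psi\mapsto\psi+Y$, where $Y$ is a vector field without linear part. These substitutions form a group. They preserve brackets and the filtration by weight, and they fix $L_0$ and $L_1$.

\begin{definition}\label{red}
A \emph{reduction} of \eqref{lat} at $\kappa$ consists of a real series $U=\psi+\bar\psi+(\text{nonlinear terms})$, whose part of gauge 1 is $\psi$, and of an \emph{envelope equation}
\begin{equation}\label{env}
\partial_t\psi=K=-i\big(\omega(\kappa+D)\psi+N_1+N_2+\cdots\big),
\end{equation}
with $N_d$ of gauge 1 and degree $2d+1$, such that $u=U$ solves \eqref{lat}. Here the shift in $n$ acts on terms of gauge $\theta$ as $e^{i\theta\kappa}e^{\partial_x}$, the time derivative is $\partial_K$, and the shift in $m$ is $e^{\partial_K}$.
\end{definition}

The part of $U$ of gauge $\theta$ is the $\theta$-th harmonic. The existence of a reduction expresses the requirement, built into the test, that the expansion contain only differential polynomials. We assume it in the general statements and prove it in the examples.

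\subsubsection{From differential polynomials to symbols}

Let $X$ be a vector field of degree $2d+1$. In each monomial replace the $d+1$ factors $\psi_\mu$ by the corresponding powers of $ik_0,\dots,ik_d$, and the $d$ factors $\bar\psi_\mu$ by those of $-il_1,\dots,-il_d$. Then average over the permutations of the $k$'s and of the $l$'s, an operation denoted by $\Sym$. The resulting power series $\hat X(k_0,\dots,k_d;l_1,\dots,l_d)$ is the \emph{symbol} of $X$, and it determines $X$. With
\[
l_0=\sum_{e=0}^dk_e-\sum_{e=1}^dl_e,\qquad \Omega_s=\sum_{e=0}^d\big(k_e^s-l_e^s\big),
\]
one has
\begin{equation}\label{ad}
\widehat{[L_s,X]}=-i\,\Omega_s\hat X .
\end{equation}

\begin{lemma}\label{free}
Every symbol of a vector field of degree $2d+1$ is, in a unique way, a power series in $\Omega_2,\dots,\Omega_{d+1}$ whose coefficients are series in $l_0,\dots,l_d$, symmetric in $l_1,\dots,l_d$. The term free of the $\Omega_s$ is $\hat X(l_0,\dots,l_d;l_1,\dots,l_d)$.
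\end{lemma}

Indeed, the first $d+1$ power sums of the $k$'s generate the symmetric polynomials freely, and the passage from them to $l_0,\Omega_2,\dots,\Omega_{d+1}$ is triangular. All the $\Omega_s$ vanish when $k_e=l_e$ for every $e$.

Thus $\Omega_2,\dots,\Omega_{d+1}$ can be treated as independent variables. For $d=1$ every $\Omega_s$ is divisible by $\Omega_2$, and
\begin{equation}\label{cub}
\Omega_2=-2(k_0-l_1)(k_1-l_1),\qquad \frac{\Omega_3}{\Omega_2}=\frac32(k_0+k_1),\qquad
\frac{\Omega_s}{\Omega_2}(p,q;q)=\frac{s\,(p^{s-1}-q^{s-1})}{2(p-q)} .
\end{equation}

\begin{definition}
The \emph{interaction function} of \eqref{env} is the power series
\begin{equation}\label{Theta}
\Theta(p,q)=\frac{2(p-q)}{\omega'(\kappa+p)-\omega'(\kappa+q)}\,\hat N_1(p,q;q).
\end{equation}
\end{definition}

Up to normalization, this is the complex frequency shift which a wave $\kappa+q$ induces on a wave $\kappa+p$. A local transformation changes $\hat N_1$ by a multiple of $\Omega_2$, so it leaves $\Theta$ unchanged.

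For a lattice equation, $\hat N_1$ is found by inserting plane waves with wave numbers $\kappa+k_0$, $\kappa+k_1$, $\kappa+l_1$ into the Taylor expansion of $F$, and dividing by expressions built from its linear part. These divisors do not vanish identically, because the branch is simple and $\omega_2\ne0$. So $\hat N_1$ is a meromorphic function of the three wave numbers, with no other dependence on $\kappa$. A meromorphic germ which is a formal power series is holomorphic. Since $\rho_2(\kappa)=\hat N_1(0,0;0)$, we obtain
\begin{equation}\label{diag}
\Theta(p,p)=\frac{\rho_2(\kappa+p)}{\omega_2(\kappa+p)} .
\end{equation}

\subsection{All the orders beyond the Schr\"odinger equation}

The test of order $j$ asks that the evolution, up to the order $\epsilon^{j+2}$, split into the transport at the group velocity and commuting slow flows
\begin{equation}\label{flows}
\partial_{m_s}u(\nu)=\omega_s\big(L_s[u(\nu)]+g_s(\nu)\big),\qquad s\ge2,\quad 1\le\nu\le j .
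\end{equation}
Here derivatives are taken in $n_1$, and $g_s(\nu)$ is a nonlinear differential polynomial in $u(1),\dots,u(\nu)$, of gauge 1 and of order $s+\nu$ in $\epsilon$. For $\rho_2=0$ this is the $A_j$ $C$-integrability condition of \cite{SL}, with forcing terms $f_s(\nu)=\omega_sg_s(\nu)$. For $\rho_2\ne0$ it is the $A_j$ $S$-integrability condition of \cite{DP,HLS2}. We restate it in terms of $\psi$.

\begin{definition}
Let $K_s=L_s+\sum_{d\ge1}K_{s,d}$, $s\ge2$, be vector fields, with $K_{s,d}$ of degree $2d+1$. A term of $K_s$ of weight $s+\nu$, or of $[K_s,K_{s'}]$ of weight $s+s'+\nu$, has \emph{level} $\nu$. For $1\le j\le\infty$, the $K_s$ form a \emph{hierarchy of level $j$} if their terms have levels between $1$ and $j$, and their brackets have no terms of level $\le j$. We put $K_0=L_0$ and $K_1=L_1$.
\end{definition}

\begin{proposition}\label{resum}
Equation \eqref{env} passes the test of order $j$ if and only if there is a hierarchy of level $j$ such that $K-\sum_{s\ge0}\omega_sK_s$ has no terms of weight $\le j+2$.
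\end{proposition}

We then say that \eqref{env} satisfies $A_j$; the case $j=\infty$ means that all the conditions hold. The level $j$ part of $K_2$ is fixed by $K$ and by the lower levels of the hierarchy. As in \cite{SL}, the conditions are therefore conditions on $K_2$. To state them, put
\begin{equation}\label{E}
\mathcal E[\Theta]=(p-r)\,\Theta(p,q)\,\im\Theta(q,r)+(p-q)\,\Theta(p,r)\,\im\Theta(r,q),
\end{equation}
where $\im$ acts on the coefficients. Define also, recursively for $d\geq1$,
\begin{equation}\label{rec}
C_d=\sum_{0<e<d}[K_{2,e},K_{3,d-e}],\qquad
\hat K_{3,d}=\frac{\Omega_3\hat K_{2,d}-i\hat C_d}{\Omega_2}.
\end{equation}

\begin{theorem}\label{th1}
Let $1\le j\le\infty$, and discard all terms of level greater than $j$. Let $K_2=L_2+\sum_{d\geq1}K_{2,d}$ and $\Theta(p,q)=i\hat K_{2,1}(p,q;q)$.
\begin{enumerate}
\item[\rm(i)] $K_2$ belongs to a hierarchy of level $j$ if and only if
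\begin{gather}
\mathcal E[\Theta]\ \text{has no terms of degree}\ \le j, \label{C1}\\
\hat K_{2,d}\big|_{\Omega_2=0}=\frac{i}{\Omega_3}\,\hat C_d\big|_{\Omega_2=0},\qquad d=2,3,\dots. \label{C2}
\end{gather}
The hierarchy is then unique.
\item[\rm(ii)] If \eqref{C1} holds, and \eqref{C2} holds for the smaller values of $d$, the division by $\Omega_3$ in \eqref{C2} is exact. Hence every cubic term satisfying \eqref{C1} extends to a hierarchy of level $j$.
\item[\rm(iii)] Two hierarchies of level $j$ are related by a local transformation if and only if they have the same $\Theta$.
\end{enumerate}
\end{theorem}

By \eqref{cub}, the $\Theta$ of Theorem~\ref{th1} agrees with \eqref{Theta} in the degrees less than $j$. So, for a given dispersion relation, \emph{the envelope equations satisfying $A_j$, modulo local transformations and terms of weight greater than $j+2$, correspond one to one to the solutions of \eqref{C1} of degree less than $j$.} For $j=\infty$ these solutions can be listed.

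\begin{proposition}\label{sol}
A power series $\Theta$ satisfies $\mathcal E[\Theta]=0$ if and only if it is real or has the form
\begin{equation}\label{eck}
\Theta(p,q)=(p-q)\big(\alpha(p)+i\big)\beta(q),
\end{equation}
with $\alpha$ and $\beta$ real power series.
\end{proposition}

This gives a test which needs only the cubic term. If the function \eqref{Theta} is neither real nor of the form \eqref{eck}, some condition $A_j$ fails, whatever the terms of higher degree may be.

\subsubsection{The conditions of lowest order}

Write $\Theta=\Theta_0+\Theta_1+\cdots$ in homogeneous parts, so that $\Theta_0=\rho_2/\omega_2$. We have
\begin{equation}\label{Ediag}
\mathcal E[\Theta]\big|_{p=q}=(q-r)\,\Theta(q,q)\,\im\Theta(q,r).
\end{equation}
Hence, when $\rho_2\ne0$, condition \eqref{C1} says that $\Theta_0,\dots,\Theta_{j-1}$ are real.

Now let $\rho_2=0$. Then $A_2$ imposes nothing. In the notation of \cite{SL}, $f_2(2)=a|u|^2u_{n_1}+bu^2\bar u_{n_1}$ with $u=u(1)$, and $\omega_2\Theta_1=bq-a(p+q)/2$. For $j=3$, condition \eqref{C1} requires that $a=b$ or that $a$ and $b$ be real, and \eqref{C2} fixes the coefficient $\tau_1$ of $|u|^4u$. This agrees with the $A_3$ conditions of \cite{SL}, once one inserts the values $\tau_6=\tau_{10}=\tau_{12}=a$, $\tau_{11}=2\tau_7=2b$, $\tau_8=\tau_9=0$ which follow from \eqref{psi}.

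The first new case is $A_4$. Condition \eqref{C2}, with $\hat C_2$ given by \eqref{quint} below, fixes the two quintic coefficients of weight 6. The part of degree 4 of \eqref{E} gives the following, with $c_1$ and $c_2$ real:
\begin{center}
\begin{tabular}{l|l}
$\Theta_1$ & condition on $\Theta_2$\\ \hline
$0$ & none\\
real, $\Theta_1(p,p)\ne0$ & $\im\Theta_2=0$\\
$c(p-q)$, $c$ real, $c\ne0$ & $\im\Theta_2=c_1(p^2-q^2)$\\
$c(p-q)$, $c$ not real & $\Theta_2=(p-q)(c_1p+c_2cq)$
\end{tabular}
\end{center}

\section{Linearizability of the equations which pass the test}\label{s3}

By Theorem~\ref{th1}, local transformations linearize an equation satisfying $A_\infty$ only when $\Theta=0$. This excludes the Eckhaus equation, so we need a wider class of substitutions.

Let $\chi$ evolve by the linear flows $\partial_{t_s}\chi=L_s[\chi]$, $s\ge0$. The densities $\varrho_a=\re(\bar\chi D^a\chi)$, $a\ge0$, are conserved: $\partial_{t_s}\varrho_a=\partial_xJ_{a,s}$, where $J_{a,s}$ is a real differential polynomial of weight $a+s+1$. We adjoin real potentials $w_a$, of gauge 0, degree 2 and weight $a+1$, with
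\begin{equation}\label{pot}
\partial_xw_a=\varrho_a,\qquad \partial_{t_s}w_a=J_{a,s}.
\end{equation}
The extended derivations still commute, because $\partial_x$ is injective on differential polynomials without constant term. We put $\partial_t=\sum_s\omega_s\partial_{t_s}$, so that $i\partial_t\chi=\omega(\kappa+D)\chi$.

\begin{definition}
Equation \eqref{env} is \emph{formally linearizable} if there is a series $\Phi=\chi+(\text{terms of degree}\ge3)$ of gauge 1 in $\chi_\mu$, $\bar\chi_\mu$, $w_a$ such that $\partial_t\Phi=K[\Phi]$.
\end{definition}

Potentials can be introduced in the same way for the NLSE. We use the following standard facts \cite{FT}. For $\sigma=\pm1$, the vector field $K_2^0=-i(D^2\chi+\sigma|\chi|^2\chi)$ belongs to a family of commuting vector fields $K^0_s=L_s+\cdots$, homogeneous of weight $s+1$. They have common real conserved densities $\varrho_a$, of gauge 0 and weight $a+2$, with quadratic part $\re(\bar\chi D^a\chi)$.

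\begin{theorem}\label{th2}
Suppose that \eqref{env} satisfies $A_\infty$.
\begin{enumerate}
\item[\rm(i)] It is formally linearizable if and only if $\Theta(p,p)$ vanishes identically.
\item[\rm(ii)] If $\rho_2\ne0$, let $\chi$ evolve by the NLSE hierarchy with $\sigma=\operatorname{sign}(\rho_2/\omega_2)$. Then $\partial_t\Phi=K[\Phi]$ for a series $\Phi$ of gauge $1$ in $\chi_\mu$, $\bar\chi_\mu$, $w_a$ whose linear part is invertible.
\end{enumerate}
\end{theorem}

Part (ii) is the formal version of the sufficiency conjecture for $S$-integrability. Part (i), together with \eqref{diag}, gives the formal version of the conjecture of \cite{SL}.

\begin{corollary}\label{cor}
Suppose that \eqref{lat} has a reduction at $\kappa$ which satisfies all the $C$-integrability conditions. Its envelope equation is formally linearizable if and only if $\rho_2$ vanishes on an interval around $\kappa$. In that case $u=U[\Phi]$ expresses the whole expansion, with all its harmonics, through a solution of the linear equation and its potentials.
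\end{corollary}

We apply these results to two equations with the dispersion relation $\omega=-\sin\kappa$. The first is the Burgers equation of \cite{BLR}, for which the conditions up to $A_3$ were checked in \cite{SL}.

\begin{proposition}\label{bur}
For $\sin2\kappa\ne0$, the equation
\begin{equation}\label{burgers}
\partial_tu_n=\frac12\Big[(1+u_n)(u_{n+1}-u_n)+\frac{u_n-u_{n-1}}{1+u_{n-1}}\Big]
\end{equation}
has a reduction which satisfies $A_\infty$, with $\Theta=0$.
\end{proposition}

In particular its forcing term $f_2(3)$ is a multiple of $2u|u_{n_1}|^2+\bar uu_{n_1}^2+u^2\bar u_{n_1n_1}$, whose symbol is $\Omega_2/2$. The Appendix of \cite{SL} prints these three monomials with equal coefficients. This appears to be a misprint, and it does not affect the conclusion drawn there.

The second equation is the modified Volterra lattice \cite{Y} on a constant background.

\begin{proposition}\label{mv}
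At $\kappa=\pi/3$ the equation
\begin{equation}\label{volt}
\partial_tu_n=\frac12\big(1+u_n+u_n^2\big)(u_{n+1}-u_{n-1})
\end{equation}
has a reduction which satisfies the $A_j$ $C$-integrability conditions for every $j$. However,
\begin{equation}\label{rho}
\rho_2(\kappa)=\frac{(2\cos\kappa-1)\sin\kappa}{2(1-\cos\kappa)} .
\end{equation}
\end{proposition}

By Corollary~\ref{cor}, the envelope equation at $\pi/3$ is not formally linearizable. Equation \eqref{volt} itself is not $C$-integrable, since it violates the necessary condition $\rho_2=0$ of \cite{ce,SL} at the neighbouring wave numbers.

\section{Conclusions}\label{s4}

The infinite sequence of multiple scale conditions has a simple structure. The cubic term must satisfy the functional equation \eqref{C1}. The terms of higher degree are then prescribed by \eqref{C2}, up to local transformations, and no other obstruction arises. Among the expansions which pass the test at all orders, the formally linearizable ones are those with $\Theta(p,p)\equiv0$. The condition $A_1$ at a single wave number sees only $\Theta(0,0)$, which is why \eqref{volt} goes undetected.

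Our results concern formal series around one carrier wave. We do not prove that $\Phi$ converges, or that the lattice equation has a linearizing transformation in closed form. In that stronger sense the conjecture, with the test imposed at all wave numbers, remains open.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{th1}}

The bracket of terms of levels $\nu$ and $\nu'$ has level $\nu+\nu'-1$, so the discarded terms never affect the levels $\le j$. The $\Omega_s$ are homogeneous, and all the equations below hold separately at each level. We proceed by degree.

\begin{itemize}
\item \emph{Degree $3$.} By \eqref{ad}, $[K_2,K_s]$ vanishes in this degree if and only if $\hat K_{s,1}=\hat K_{2,1}\Omega_s/\Omega_2$. The quotient exists, and with this choice all the brackets vanish in degree 3.

\item \emph{Degree $2d+1$, $d\ge2$: the equations.} Suppose that all the $K_{s,e}$ with $e<d$ are known, and that the brackets vanish in lower degree. Let $G_{ss'}$ be the symbol of $\sum_{0<e<d}[K_{s,e},K_{s',d-e}]$, so that $G_{23}=\hat C_d$. We have to solve
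\begin{equation}\label{hom}
\Omega_s\hat K_{s',d}-\Omega_{s'}\hat K_{s,d}=-iG_{ss'} .
\end{equation}
The Jacobi identity for the fields already constructed, taken in degree $2d+1$, reads
\begin{equation}\label{jac}
\Omega_sG_{s's''}+\Omega_{s'}G_{s''s}+\Omega_{s''}G_{ss'}=0 .
\end{equation}
By Lemma~\ref{free}, $\Omega_2$ and $\Omega_3$ are independent variables. So equation \eqref{hom} for the pair $(2,3)$ requires
\begin{equation}\label{obs}
\hat C_d\big|_{\Omega_2=\Omega_3=0}=0 ,
\end{equation}
which says that the division in \eqref{C2} is exact. When \eqref{obs} holds, that equation is equivalent to \eqref{C2} together with \eqref{rec}.

\item \emph{Condition \eqref{obs} for $d=2$.} Write $\hat K_{2,1}=-iV$, so that $\hat K_{3,1}=-\frac{3i}2(k_0+k_1)V$. In the bracket, each cubic field is inserted into the two unbarred arguments and the one barred argument of the other. This gives
\begin{equation}\label{quint}
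\begin{split}
\hat C_2=\Sym\Big\{&-3(k_2-l_1)\,V(k_0+k_1-l_1,k_2;l_2)\,V(k_0,k_1;l_1)\\
&+\tfrac32(l_0-k_2)\,V(k_0,k_1;l_1+l_2-k_2)\,\bar V(l_1,l_2;k_2)\Big\},
\end{split}
\end{equation}
where the bar conjugates the coefficients. By Lemma~\ref{free}, the left side of \eqref{obs} is $\hat C_2(p,q,r;q,r)$. It is an average over the six choices of $(k_2,l_1)$.

In the first line of \eqref{quint}, the choices $(q,q)$ and $(r,r)$ give zero. The choices $(q,r)$ and $(r,q)$ give $\mp3(q-r)\Theta(p,q)\Theta(p,r)$ and cancel. The two choices with $k_2=p$ give
\[
-3(p-r)\Theta(p,q)\Theta(q,r)-3(p-q)\Theta(p,r)\Theta(r,q).
\]
In the second line $k_2=p$ gives zero, while $k_2=r$ and $k_2=q$, each counted twice, give
\[
3(p-r)\Theta(p,q)\bar\Theta(q,r)+3(p-q)\Theta(p,r)\bar\Theta(r,q).
\]
Therefore $\hat C_2(p,q,r;q,r)=-i\,\mathcal E[\Theta]$. The level of a term of $C_2$ equals the degree of its symbol, so \eqref{obs} is exactly \eqref{C1}.

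\item \emph{Condition \eqref{obs} for $d\ge3$.} Put $\Omega_2=\Omega_3=0$ in \eqref{jac} for the triple $(2,3,4)$. We get $\Omega_4\hat C_d|_{\Omega_2=\Omega_3=0}=0$. For $d\ge3$, Lemma~\ref{free} shows that $\Omega_4$ is a third independent variable. So \eqref{obs} always holds.

\item \emph{The other flows.} Let \eqref{hom} hold for the pair $(2,3)$. Identity \eqref{jac} for $(2,3,s)$ then shows that $\Omega_2$ divides $\Omega_3(\Omega_s\hat K_{2,d}-iG_{2s})$, hence it divides the second factor. So \eqref{hom} for the pair $(2,s)$ has a unique solution $K_{s,d}$. Finally, \eqref{jac} for $(2,s,s')$ is equation \eqref{hom} for $(s,s')$ multiplied by a nonzero multiple of $\Omega_2$.
\end{itemize}

This proves (i) and (ii). Conditions \eqref{C1} and \eqref{C2} were derived from $[K_2,K_3]=0$ alone, so any such pair has a unique completion to a hierarchy.

We turn to (iii). A local transformation with $Y$ of degree $2d+1$ leaves the lower degrees unchanged and adds $-i\Omega_2\hat Y$ to $\hat K_{2,d}$. In particular $\Theta$ is invariant. Conversely, let two hierarchies have the same $\Theta$ and agree in the degrees below $2d+1$. Their symbols $\hat K_{2,d}$ differ by a multiple of $\Omega_2$: for $d=1$ by Lemma~\ref{free}, and for $d\ge2$ by \eqref{C2}. A local transformation removes the difference, and then all the $K_{s,d}$ agree by uniqueness. The product of these transformations converges, since their weights tend to infinity. \qed

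\subsection{Proof of Proposition \ref{resum}}

For a vector field $X$, let $X^{\langle\lambda\rangle}$ be the coefficient of $\epsilon^\lambda$ after the substitution \eqref{psi}, with the carrier omitted. Setting $u(2)=u(3)=\dots=0$ in it gives the part of $X$ of weight $\lambda$. If $X$ has no terms of lower weight, $X^{\langle\lambda\rangle}$ depends on $u(1)$ only. The commutator of the flows $u(\nu)\mapsto K_s^{\langle s+\nu\rangle}$ and $u(\nu)\mapsto K_{s'}^{\langle s'+\nu\rangle}$ is $u(\nu)\mapsto[K_s,K_{s'}]^{\langle s+s'+\nu\rangle}$. So a hierarchy as in the statement provides the flows \eqref{flows}.

Conversely, let the flows \eqref{flows} be given. For $\omega_s\ne0$, define the nonlinear part of $K_s$ at level $\nu$ to be $g_s(\nu)$ at $u(2)=u(3)=\dots=0$. The difference
\[
\delta_s=L_s[u(\nu)]+g_s(\nu)-K_s^{\langle s+\nu\rangle}
\]
is nonlinear, and each of its monomials contains an amplitude other than $u(1)$. We show by induction on $\nu$ that $\delta_s=0$, that the brackets vanish at level $\nu$, and that $K-\sum\omega_sK_s$ vanishes in weight $\nu+2$.

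At the order $\epsilon^{\nu+2}$ the envelope equation reads $\omega_2\delta_2=(K-\sum\omega_sK_s)^{\langle\nu+2\rangle}$. By induction the right side depends on $u(1)$ only, so both sides vanish. The flows $2$ and $s$ then commute on $u(\nu)$ when
\[
[K_2,K_s]^{\langle s+\nu+2\rangle}+\mathcal M\delta_s=0,
\]
where $\mathcal M$ multiplies the symbol of each monomial by $-i\Omega_2$ and adds terms of higher degree. The first summand depends on $u(1)$ only. Hence the part of $\delta_s$ of lowest degree vanishes, so $\delta_s=0$. The commutativity of the flows now says that all the brackets vanish at level $\nu$. The fields $K_s$ with $\omega_s=0$ are supplied by the completion of the pair $K_2,K_3$. \qed

\subsection{Proof of Proposition \ref{sol}}

Substitution shows that both families solve $\mathcal E[\Theta]=0$. Conversely, let $\Theta$ be a solution which is not real. By \eqref{Ediag}, $\Theta(q,q)=0$. So $\Theta=(p-q)\phi(p,q)$, with $\gamma=\im\phi\ne0$, and the equation becomes
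\[
\phi(p,q)\gamma(q,r)=\phi(p,r)\gamma(r,q).
\]
The real and imaginary parts of the coefficient of each power of $p$ in $\phi$ therefore solve $g(q)\gamma(q,r)=g(r)\gamma(r,q)$. Any two solutions satisfy $g_1(q)g_2(r)=g_1(r)g_2(q)$, so they are proportional. Thus $\phi=A(p)\beta(q)$, with $\beta$ real and nonzero. The equation now reduces to $\im A(q)=\im A(r)$. So $\im A$ is a nonzero constant, which we absorb into $\beta$. \qed

\subsection{Proof of Theorem \ref{th2}}

Let $\chi$ evolve by the linear hierarchy or by the NLSE hierarchy, whose interaction functions are $\Theta^0=0$ and $\Theta^0=\sigma$ respectively.

\begin{itemize}
\item \emph{The effect of a substitution on $\Theta$.} Any series of gauge 1 with linear part $\chi$ has the form
\begin{equation}\label{Phi}
\Phi=\chi+Y_0-i\sum_aw_a\,\phi_a(D)\chi+(\text{degree}\ge5),
\end{equation}
with $Y_0$ cubic and free of potentials. Put $\phi(p,q)=\sum_a\phi_a(p)q^a$. By \eqref{pot}, in the lowest degree $w_a$ behaves as a quadratic term with symbol $(k^a+l^a)/(2i(k-l))$. So the cubic part of $\Phi$ has the rational symbol
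\[
\hat Y=\hat Y_0-\Sym\sum_a\phi_a(k_0)\,\frac{k_1^a+l_1^a}{2(k_1-l_1)} .
\]
In the cubic part of $\partial_{t_s}\Phi-L_s[\Phi]$ the potentials cancel, and the symbol is that of the original flow plus $-i\Omega_s\hat Y$. By \eqref{cub}, $(\Omega_2\hat Y)(p,q;q)=(p-q)\phi(p,q)$. Hence, if $\partial_t\Phi=K[\Phi]$, then
\begin{equation}\label{shift}
\Theta(p,q)=\Theta^0+(p-q)\phi(p,q).
\end{equation}
This proves the necessity in (i).

\item \emph{Substitutions which lead to local equations.} Let $S_a$ be real derivations which preserve the gauge, lower neither weight nor degree, and commute with $\partial_x$ and all the $\partial_{t_s}$. Suppose that the derivations
\[
Z_a=\frac{\partial}{\partial w_a}-S_a
\]
commute with each other. We claim that the system
\begin{equation}\label{Z}
Z_a\Phi=0,\qquad \Phi|_{w=0}=\chi
\end{equation}
has a solution of gauge 1, and that $\partial_{t_s}\Phi=K_s[\Phi]$ for a hierarchy $K_s$ of level $\infty$.

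Start from $\Phi=\chi$ and $\lambda=2$. Suppose that each $Z_a\Phi$ has weight at least $\lambda-a-1$, and let $E_a$ be its part of that weight. The identity $Z_aZ_{a'}\Phi=Z_{a'}Z_a\Phi$, in weight $\lambda-a-a'-2$, gives $\partial E_{a'}/\partial w_a=\partial E_a/\partial w_{a'}$. So there is a polynomial $g$ of weight $\lambda$ and gauge 1, vanishing at $w=0$, with $\partial g/\partial w_a=-E_a$. Replacing $\Phi$ by $\Phi+g$ increases $\lambda$ by one. In the limit we obtain a solution of \eqref{Z}.

Let $\mathcal B$ be the common kernel of the $Z_a$. It is an algebra, stable under conjugation. It is also stable under $\partial_x$ and $\partial_{t_s}$, because the right sides of \eqref{pot} contain no potentials. The part of lowest weight of an element of $\mathcal B$ does not depend on $w$. Hence an element of $\mathcal B$ is determined by its value at $w=0$.

Now $\partial_x^\mu\Phi|_{w=0}=\chi_\mu+(\text{higher weight})$. So for each $H\in\mathcal B$ there is a unique series $X$ in $\psi_\mu,\bar\psi_\mu$ such that $X[\Phi]$ and $H$ agree at $w=0$, and then $H=X[\Phi]$. Taking $H=\partial_{t_s}\Phi$ defines $K_s$. It has gauge 1, linear part $L_s$ and weight at least $s+1$. The $K_s$ commute because the $\partial_{t_s}$ do. This proves the claim.

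\item \emph{Real $\phi$.} Given a real series $\phi=\sum\phi_{sa}p^sq^a$, take $S_a=\sum_s\phi_{sa}\partial_{t_s}$. These derivations commute with each other and with the $\partial/\partial w_a$, so the claim applies. The solution of \eqref{Z} has the form \eqref{Phi} with this $\phi$. By \eqref{shift}, the resulting hierarchy has $\Theta=\Theta^0+(p-q)\phi$.

\item \emph{The family \eqref{eck}.} Let $\chi$ evolve by the linear flows, and write $\alpha=\sum\alpha_sp^s$, $\beta=\sum\beta_aq^a$. We use the single potential $w=\sum\beta_aw_a$, treated as one variable of weight 1. Let $\mathsf E$ be the derivation which multiplies each monomial by its degree. It commutes with $\partial_x$ and with the linear flows. Take $S=\sum_s\alpha_s\partial_{t_s}+\mathsf E$. There is only one $Z$, so the claim applies, with the same proof. Since $S\chi=-i(\alpha(D)+i)\chi$, we get $\phi=(\alpha(p)+i)\beta(q)$, and \eqref{shift} becomes \eqref{eck}. For $\alpha=0$ and $\beta=1$ the solution is $\Phi=\chi/\sqrt{1-2w_0}$, the classical substitution for the Eckhaus equation.
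\end{itemize}

Let now \eqref{env} satisfy $A_\infty$, with $\Theta(p,p)\equiv0$. By Theorem~\ref{th1} and Proposition~\ref{sol}, either $\Theta=(p-q)\phi$ with $\phi$ real, or \eqref{eck} holds. In both cases we have mapped the linear flows to a hierarchy with this $\Theta$. By Theorem~\ref{th1}(iii), a local transformation takes it to the hierarchy of $K$. Composing the two substitutions proves (i).

If $\rho_2\ne0$, then $\Theta(0,0)\ne0$, and $\Theta$ is real by Proposition~\ref{sol}. Write
\[
\Theta(p,q)=M(q)^2\big(\sigma+(p-q)\phi(p,q)\big),\qquad M(q)=\sqrt{\sigma\Theta(q,q)},
\]
with $M$ and $\phi$ real. The construction for real $\phi$ maps the NLSE hierarchy to one with interaction function $\sigma+(p-q)\phi$. Replacing $\Phi$ by $M(D)^{-1}\Phi$ multiplies the cubic symbols by $M(k_0)M(k_1)M(l_1)/M(l_0)$, hence the interaction function by $M(q)^2$. Theorem~\ref{th1}(iii) now gives (ii). \qed

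\subsection{Proof of Proposition \ref{bur}}

The Hopf--Cole substitution $u_n=(y_{n+1}-y_n)/y_n$ maps solutions of $\partial_ty_n=(y_{n+1}-y_{n-1})/2$ to solutions of \eqref{burgers}. Take $y=1+\chi+\bar\chi$, with $i\partial_t\chi=\omega(\kappa+D)\chi$. Then $u$ is a real series in $\chi_\mu,\bar\chi_\mu$. Its part of gauge 1 is $\psi=\chi'+(\text{nonlinear terms})$, where $\chi'=(e^{i(\kappa+D)}-1)\chi$. As $e^{i\kappa}\ne1$, this operator is invertible. So $\psi$ is a local transform of $\chi'$, which solves the linear equation. Expressing $u$ through $\psi$ gives the reduction, and its envelope equation is locally equivalent to the linear one. \qed

\subsection{Proof of Proposition \ref{mv}}

Let $F$ be the right side of \eqref{volt}, and put
\[
P(u)=1+u+u^2,\qquad Q_n=P(u_n)(1+u_{n+1}+u_{n-1}),\qquad \tilde F=\tfrac12P(u_n)(Q_{n+1}-Q_{n-1}).
\]
Differentiating along \eqref{volt} gives $\partial_tQ_n=\tilde F$. In the variable $\int du/P(u)$ the flows $F$ and $\tilde F$ are $\frac12(u_{n+1}-u_{n-1})$ and $\frac12(Q_{n+1}-Q_{n-1})$, so this identity shows that they commute. The dispersion relation of $\tilde F$ is $\tilde\omega(k)=-\sin k-\sin2k$.

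We construct reductions $(U,K)$ and $(U,\tilde K)$ of the two flows with the same $U$, starting from the linear terms. Put $R=\partial_KU-F(U)$ and $\tilde R=\partial_{\tilde K}U-\tilde F(U)$. As the lattice flows commute,
\begin{equation}\label{res}
(\partial_{\tilde K}-\tilde F')R-(\partial_K-F')\tilde R=\partial_{[\tilde K,K]}U,
\end{equation}
where a prime denotes the linearization at $U$.

Suppose that $R$ and $\tilde R$ begin in degree $e\geq2$. The part of gauge 1 of the right side of \eqref{res} is $[\tilde K,K]$, which therefore also begins in degree $e$. The parts of gauge $\theta\ne\pm1$ of the right side then begin in higher degree. For the symbols of $R$ and $\tilde R$ in degree $e$ and gauge $\theta\neq\pm1$ we obtain
\begin{equation}\label{comp}
\tilde\Delta\,\hat R=\Delta\,\hat{\tilde R},\qquad
\Delta=\sum\omega(\kappa+k)-\sum\omega(\kappa+l)-\omega(\theta\kappa+\Sigma_1).
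\end{equation}
Here the sums run over the unbarred and barred factors, $\Sigma_s=\sum k^s-\sum l^s$, and $\tilde\Delta$ is formed in the same way from $\tilde\omega$. Adding to $U$ a term with symbol $W$ changes $\hat R$ by $-i\Delta W$ and $\hat{\tilde R}$ by $-i\tilde\Delta W$. So both can be removed as soon as $\Delta$ divides $\hat R$.

\begin{itemize}
\item \emph{Harmonics $\theta=\pm1$.} We remove the residuals by correcting $K$ and $\tilde K$.
\item \emph{Harmonics $|\theta|\ge2$.} Here $\Delta(0)=\sin\theta\kappa-\theta\sin\kappa\ne0$, so $\Delta$ is invertible.
\item \emph{Harmonic $\theta=0$, degree $2$.} Here $\Delta$ is $k-l$ times a series with constant term $1-\cos\kappa$, and it divides $\hat R=-i(\sin(\kappa+k)-\sin(\kappa+l))$.
\item \emph{Harmonic $\theta=0$, degree $\ge4$.} At $\kappa=\pi/3$, up to terms of third order,
\[
\Delta=\tfrac12\Sigma_1+\tfrac{\sqrt3}4\Sigma_2,\qquad \tilde\Delta-7\Delta=-\tfrac{\sqrt3}2\Sigma_2 .
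\]
The series $\Delta$ has a nonzero linear part, so it is prime. With at least four variables $\Sigma_1$ does not divide $\Sigma_2$, so $\Delta$ does not divide $\tilde\Delta$. By \eqref{comp} it divides $\hat R$.
\end{itemize}
The corrections are unique, hence they keep $U$ real. In the limit we have the two reductions, and $[K,\tilde K]=0$.

Next we construct the hierarchy. At $\kappa=\pi/3$ the vectors
\[
(\omega_2,\omega_3)=\big(\tfrac{\sqrt3}4,\tfrac1{12}\big),\qquad
(\tilde\omega_2-\omega_2,\tilde\omega_3-\omega_3)=\big(\sqrt3,-\tfrac23\big)
\]
are independent. So there are commuting real combinations $A$ and $B$ of $K,\tilde K,L_0,L_1$ with linear parts $L_2+\cdots$ and $L_3+\cdots$, where the dots involve only $L_s$ with $s\ge4$. Let $\Omega_A=\Omega_2+\cdots$ and $\Omega_B=\Omega_3+\cdots$ be the corresponding multipliers in \eqref{ad}.

We solve $[A,K_s]=[B,K_s]=0$ by degree, starting from $L_s$. Let $H_A$ and $H_B$ be the symbols of these brackets in degree $2d+1$, before $K_{s,d}$ is added. The Jacobi identity gives $\Omega_BH_A=\Omega_AH_B$, so it suffices that $\Omega_A$ divide $H_A$. For $d=1$ this holds because $H_A$ is a multiple of $\Omega_s$, and $\Omega_A$ is $\Omega_2$ times a unit. For $d\ge2$ it holds because $\Omega_A$ and $\Omega_B$ are coprime, as their lowest order parts are coprime by Lemma~\ref{free}.

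Since $A$ has weight at least 3, induction shows that $K_s$ has weight at least $s+1$. The fields $[K_s,K_{s'}]$ and $K-\sum\omega_sK_s$ commute with $A$ and have no linear part, so they vanish by \eqref{ad}. Thus $K$ satisfies $A_\infty$.

It remains to compute $\rho_2$, for any $\kappa$ with $\sin\kappa\neq0$. The steps in degree 2 give the leading terms $W_0|\psi|^2$ and $W_2\psi^2$ of the harmonics 0 and 2, with
\[
W_0=-\frac{\cos\kappa}{1-\cos\kappa},\qquad W_2=\frac1{2(1-\cos\kappa)} .
\]
The coefficient of $|\psi|^2\psi$ in $F(U)$ is
\[
-i\rho_2=i\sin\kappa\,\big[W_0+(2\cos\kappa-1)W_2+1\big].
\]
This is \eqref{rho}, and in particular $\rho_2(\pi/3)=0$. \qed

\end{document}
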